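\documentclass[11pt,fleqn]{article}

\usepackage[paper=a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcounter{para}[section]
\renewcommand\thepara{\thesection.\arabic{para}}
\newcommand\para{\par\medskip\noindent\refstepcounter{para}\textbf{\thepara.}\ }

\newtheorem*{Lemma}{Lemma}
\newtheorem*{Proposition}{Proposition}
\newtheorem*{Theorem}{Theorem}
\newtheorem*{Corollary}{Corollary}
\newtheorem*{Definition}{Definition}
\theoremstyle{definition}
\newtheorem*{Example}{Example}
\newtheorem*{Remark}{Remark}

\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\cA{\mathcal A}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\cO{\mathcal O}
\newcommand\cR{\mathcal R}
\newcommand\cT{\mathcal T}
\newcommand\ft{\mathfrak t}
\newcommand\fp{\mathfrak p}
\newcommand\fq{\mathfrak q}
\newcommand\fl{\mathfrak l}
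\newcommand\fc{\mathfrak c}
\newcommand\gd{\check{\mathfrak g}}
\newcommand\gt{\widetilde{\mathfrak g}}
\newcommand\Gr{\mathrm{Gr}}
\newcommand\res{\mathrm{res}}
\newcommand\reg{\mathrm{reg}}
\newcommand\pair[2]{\langle #1,#2\rangle}
\renewcommand\phi{\varphi}
\DeclareMathOperator\gr{\mathsf{gr}}
\DeclareMathOperator\ini{\mathsf{in}}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Frac{Frac}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\dlog{dlog}

\title{Degeneration and singularities of relative Langlands duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a generator of the canonical module of a filtered domain can be
recognized in the associated graded ring, and that this can be used to prove
normality and rationality of singularities even when the associated graded
ring is not normal. We apply this to the relative Langlands dual, or S-dual,
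of $T^*X$, where $G$ is any connected reductive group and $X=G\times^HV$ with
$H$ reductive and $V$ a representation of $H$. We prove that the dual is an
irreducible normal affine variety with symplectic singularities. This covers
every representation of $G$, extending a theorem of Dias and Ginzburg for
products of general linear groups. It also covers every smooth affine
spherical variety, where the ring in question is the cohomology of the
Plancherel algebra of Ben-Zvi, Sakellaridis and Venkatesh.
\end{abstract}

\section{Introduction}
Let $A$ be a commutative domain over $\CC$ with an ascending filtration. The
Rees algebra exhibits $\Spec A$ as the general member of a flat family whose
special member is $\Spec\gr A$. Finite generation, normality and the
Gorenstein property all pass from $\gr A$ to $A$. It may happen, however, that
the natural filtration on $A$ has a special fiber which is not normal. The
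usual theorems then say nothing about the normality of $A$, let alone about
finer properties of its singularities.

Rigal and Zadunaisky \cite{RZ}, building on work of Caldero \cite{C}, studied
quantum Schubert varieties by means of filtrations indexed by an affine
semigroup, transferring homological properties from the associated graded
ring. Their transfer theorem shows that the Gorenstein property lifts, and its
proof also locates the generator of the canonical module, through the
Gorenstein shift. We apply the same strategy to algebras of a different
origin. We will see that following this generator through the degeneration is
enough to control the singularities of $A$, although the special fiber is not
normal.

Our algebras come from relative Langlands duality. To a connected reductive
group $G$ and a smooth affine $G$-variety $X$ one attaches an affine Poisson
scheme with an action of the Langlands dual group $\check G$, called the
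\emph{relative Langlands dual} or \emph{S-dual} of $T^*X$. The construction is
due to Braverman, Finkelberg and Nakajima \cite{BFN3}, \cite{BF}, and is
surveyed in \cite{Nak}. For spherical $X$ its coordinate ring is, up to
regrading and the Chevalley involution, the cohomology of the Plancherel
algebra of Ben-Zvi, Sakellaridis and Venkatesh \cite[\S8]{BZSV}. This ring is
defined as the cohomology of a complex on an infinite dimensional space, and
the definition does not make it clear that it is finitely generated. The dual
is singular in general: for $X=G$ it is the nilpotent cone of $\check G$. The
basic problem is thus to decide whether the dual is a variety with symplectic
singularities in the sense of Beauville \cite{Bea}. For the spherical
varieties considered in \cite{BZSV} this would follow from the conjectures of
that paper, which have been verified for particular families, see for instance
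\cite{BeF} and \cite{BFGT}.

The analogous problem for Coulomb branches is solved. Finite generation and
normality were proved in \cite{BFN2}, and symplectic singularities by Weekes
\cite{We} for many quiver gauge theories and by Bellamy \cite{Bel} in general.
When $X$ is the quotient of $G$ by a maximal torus, the dual is the affine
closure of $T^*(\check G/\check U)$ by a theorem of Ginzburg and Riche
\cite{GR}, and it has symplectic singularities by Gannon \cite{Ga}. Ginzburg
\cite{Gi} studied the duals through purity and the derived Satake equivalence.
His preprint proves normality for a class containing the spaces $G/H$ with $H$
connected, and also takes up symplectic singularities in the linear case. Most
recently Dias and Ginzburg \cite{DG} proved that the dual has symplectic
singularities when $G$ is a product of general linear groups and $X$ is a
representation. They identify the dual with a Coulomb branch, using a
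description of the regular sheaf which is special to type $A$.

Our main result, Theorem \ref{main}, solves the problem for every connected
reductive group $G$ and every $X=G\times^HV$, where $H$ is a reductive
subgroup, not necessarily connected, and $V$ is a representation of $H$.
\emph{The dual of $T^*X$ is an irreducible normal Gorenstein affine variety of
dimension $\dim G-\rk G+2\rk H$, and it has symplectic singularities.} By a
theorem of Luna, all smooth affine spherical varieties are of this form. The
proof works equally well for an arbitrary homomorphism $H\to G$, and it
involves no case analysis and no reduction to rank one.

\medskip
The paper is organized as follows.

Section \ref{sec-transfer} recalls what we need on canonical modules and
proves the transfer result, Theorem \ref{transfer}. The point is that the
leading term of a regular differential form on $A$ is a regular differential
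form on $\gr A$.

Section \ref{sec-type} introduces algebras of $(B,W)$-type. Here $B$ is an
algebra graded by the cocharacter lattice of a reductive group with Weyl group
$W$, and the definition prescribes the leading terms of the algebra, which are
indexed by the semigroup of dominant cocharacters. The associated graded ring
is obtained from a normal ring by folding along the walls of the dominant
chamber. We compute its canonical module, and deduce in Theorem
\ref{type-theorem} that algebras of $(B,W)$-type inherit rational Gorenstein
singularities from $B$.

Section \ref{sec-duals} shows that the coordinate ring of a relative Langlands
dual is of $(B,W)$-type, where $B$ is the ring obtained by replacing $H$ with
a maximal torus. We then study $B$ through a torus bundle over a family of
twisted cotangent bundles of the flag variety.

Several ideas are borrowed. The filtration by orbits in the affine
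Grassmannian and the localization to a maximal torus are those used for
Coulomb branches in \cite[\S\S5, 6]{BFN2}. Bounding the poles of a form by
comparison with the abelian case is the idea of \cite{Bel}. The description of
$B$ as an intersection in \ref{abelian} is modeled on Teleman's gluing
construction \cite{T}, and the estimate on poles in that paragraph is a
standard one for logarithmic forms.

\section{Degeneration of canonical modules}
\label{sec-transfer}
We work over $\CC$. An \emph{affine domain} is a finitely generated
commutative algebra without zero divisors. A \emph{form} on an affine domain
$A$ of dimension $d$ is a rational differential form of degree $d$. Forms make
up a one dimensional vector space over $\Frac A$.

\subsection*{Regular forms}

\para\label{canonical}
Let $A$ be an affine domain, not necessarily normal. We realize its canonical
module $\omega_A$ as the module of \emph{regular forms}: if $P\subset A$ is a
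Noether normalization, then $\theta\in\omega_A$ if and only if the trace of
$a\theta$ is a polynomial form on $P$ for all $a\in A$. This does not depend
on $P$. We use the following standard facts, see \cite{Li},
\cite[\S5.5]{KM} and \cite[\S3.3]{BH}.
\begin{enumerate}[label=(\alph*)]
\item The formation of $\omega_A$ commutes with localization and with
adjoining a variable. At a smooth point it consists of the forms without
poles, and it is the intersection of its localizations at primes of height
one.

\item If $A\subset A'\subset\Frac A$ with $A'$ finite over $A$, then
$\omega_{A'}=\{\theta\mid A'\theta\subset\omega_A\}$. Hence
$I\omega_A\subset\omega_{A'}$ for every ideal $I$ of $A'$ contained in $A$.

\item If $\fq$ is a prime of height one, then the ring of endomorphisms of
$(\omega_A)_\fq$ is $A_\fq$.

\item Suppose that $0\neq u\in A$ generates a prime ideal. Then $\Spec A$ is
smooth at the generic point of $\{u=0\}$, and the \emph{residue}
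$\theta'\wedge du\mapsto\theta'|_{u=0}$ maps $\omega_A$ into $\omega_{A/uA}$.
\end{enumerate}
Item (c) holds because $A_\fq$ is Cohen-Macaulay. Item (d) does not require
$A$ to be Cohen-Macaulay: the residue is the first connecting map in the long
exact sequence obtained by dualizing $0\to A\xrightarrow{u}A\to A/uA\to0$.

\para\label{volume}
A \emph{divisor over $A$} is a divisorial valuation $v$ of $\Frac A$ which is
nonnegative on $A$. A nonzero form $\theta$ has a well defined order
$\ord_v\theta$, computed on any smooth model on which $v$ is a divisor. If
$v'$ extends $v$ to a finite field extension with ramification index $e$, then
$v'$ is divisorial and
\begin{equation}\label{ramification}
 \ord_{v'}\theta+1=e\,(\ord_v\theta+1).
\end{equation}
Let $\omega_A^\res$ be the set of forms with no pole along any divisor over
$A$, that is, the forms which are regular on a resolution of singularities. It
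is a module over the normalization $\overline A$, and
$\omega_A^\res\subset\omega_{\overline A}\subset\omega_A$. If $A$ has rational
singularities then $\omega^\res_A=\omega_A$ \cite[Lemma 5.12]{KM}.

\begin{Definition}
A nonzero form $\Omega$ is a \emph{canonical volume form} for $A$ if
$\Omega\in\omega_A^\res$ and $\omega_A\subset A\Omega$.
\end{Definition}

A normal variety has \emph{symplectic singularities} if its smooth locus
carries a symplectic form which extends to a regular $2$-form on a resolution.
If $A$ has a generically nondegenerate Poisson bracket, the inverse of the
bracket is a closed rational $2$-form, and we call its top exterior power the
\emph{Liouville form} of $A$.

\begin{Lemma}
Suppose that $\Omega$ is a canonical volume form for $A$. Then $A$ is normal
and Gorenstein, it has rational singularities, and
$\omega_A^\res=\omega_A=A\Omega$. If $\Omega$ is the Liouville form of a
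Poisson bracket on $A$, then $\Spec A$ has symplectic singularities.
\end{Lemma}
\begin{proof}
We have $\overline A\,\Omega\subset\omega_A^\res\subset\omega_A\subset
A\Omega$, so all these inclusions are equalities. Thus $A$ is normal and has
canonical singularities of index one. By Elkik's theorem these are rational,
hence Cohen-Macaulay \cite[Theorems 5.22 and 5.10]{KM}, and so $A$ is
Gorenstein.

In the Poisson case, the top power of the Poisson bivector is a constant
multiple of $\Omega^{-1}$, which vanishes nowhere on the smooth locus. The
smooth locus is therefore symplectic. Namikawa proved that a variety with
rational Gorenstein singularities and symplectic smooth locus has symplectic
singularities \cite[Theorem 6]{Nam}.
\end{proof}

\para\label{graded}
Let $\Lambda$ be a lattice of rank $r$. We say that a $\Lambda$-graded affine
domain $C=\bigoplus C_\lambda$ has \emph{full support} if $C_\lambda\neq0$ for
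all $\lambda$. In this case $\Frac C=k(z_1,\dots,z_r)$, where $k=\Frac C_0$
and the $z_i$ are nonzero homogeneous fractions whose degrees are a basis of
$\Lambda$. We call a form \emph{invariant} if it is fixed by the torus
$\Spec\CC[\Lambda]$. The invariant forms are those of the shape
\[
 \Omega=\eta\wedge\dlog z_1\wedge\dots\wedge\dlog z_r,
\]
with $\eta$ a form on $C_0$. This has two consequences for a nonzero invariant
form $\Omega$.
\begin{enumerate}[label=(\alph*)]
\item Let $c\colon\Lambda\to k^\times$ be a homomorphism, and let $\tau_c$ be
the automorphism of $\Frac C$ which multiplies $C_\lambda$ by $c(\lambda)$.
Then $\tau_c$ preserves $\Omega$, since $\eta\wedge dg=0$ for all $g\in k$.

\item Let $n\colon\Lambda\to\ZZ$ be a surjective homomorphism. The formula
$v_n(\sum f_\lambda)=\min\{n(\lambda)\mid f_\lambda\neq0\}$ defines a
divisorial valuation, and $\ord_{v_n}(f\Omega)=v_n(f)-1$. Indeed, in a
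suitable basis $v_n$ is the order of vanishing along $z_1=0$.
\end{enumerate}

\subsection*{Transfer of volume forms by degeneration}

\para\label{leading}
In this subsection $C$ is a $\Lambda$-graded affine domain with full support,
$\Omega$ is a nonzero invariant form on $C$, and $\ell\colon\Lambda\to\ZZ$ is a
homomorphism. For a nonzero $f=\sum f_\lambda$ in $C$ we set
\[
 \deg f=\max\{\ell(\lambda)\mid f_\lambda\neq0\},\qquad
 \ini f=\sum_{\ell(\lambda)=\deg f}f_\lambda .
\]
Any subalgebra $A\subset C$ is filtered by the spaces $F_nA$ of elements of
degree at most $n$, and we identify $\gr A$ with the subalgebra of $C$ spanned
by the leading terms $\ini f$ with $f\in A$. We assume the following.
\begin{enumerate}[label=(\roman*)]
\item $\Frac C$ is finite over $\Frac A$, and $\Omega$ is the pullback of a
form on $\Frac A$, which we also denote by $\Omega$.
\item Every nonzero element of $C\cap\Frac A$ has nonnegative degree.
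\item $\gr A$ is finitely generated and $\Frac(\gr A)=\Frac C$.
\end{enumerate}

\begin{Proposition}
The algebra $A$ is finitely generated. If $f$ is a nonzero element of
$C\cap\Frac A$ and $f\Omega\in\omega_A$, then
$(\ini f)\,\Omega\in\omega_{\gr A}$.
\end{Proposition}
\begin{proof}
Let $\cR=\bigoplus_{n\geq0}(F_nA)u^n$ be the Rees algebra, so that
$\cR/u\cR=\gr A$ and $\cR[u^{-1}]=A[u^{\pm1}]$. By induction on the degree,
$\cR$ is generated by $u$ and by lifts of homogeneous generators of $\gr A$.
Thus $\cR$ and $A=\cR/(u-1)\cR$ are affine domains.

Let $\gamma$ be the automorphism of $C[u^{\pm1}]$ which fixes $u$ and
multiplies $C_\lambda$ by $u^{-\ell(\lambda)}$. It preserves $\Omega\wedge du$
by \ref{graded}(a). It maps $\cR$ into $C[u]$, and modulo $u$ it induces the
inclusion $\gr A\subset C$. Hence it induces a local map of discrete valuation
rings $\cR_{(u)}\to C[u]_{(u)}$ which preserves the uniformizer $u$ and, by
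(iii), is an isomorphism on residue fields. Such a map is \'etale, so orders
and residues along $u=0$ can be computed after applying $\gamma$.

Set $\Theta=u^{\deg f}f\,\Omega\wedge du$. It lies in $\omega_{\cR[u^{-1}]}$
because $f\Omega\in\omega_A$. On the other hand
\[
 \gamma(\Theta)=(\ini f+ug)\,\Omega\wedge du\qquad\text{for some }g\in C[u].
\]
So $\Theta$ has no pole along $u=0$, and its residue is $(\ini f)\,\Omega$. By
\ref{canonical}(a) we have $\Theta\in\omega_\cR$, and we conclude by
\ref{canonical}(d).
\end{proof}

\para\label{transfer}
We can now state the transfer result. Notice that neither $A$ nor $\gr A$ is
assumed to be normal.

\begin{Theorem}
In the setting of \ref{leading}, suppose that
\[
 \Omega\in\omega_A^\res,\qquad \omega_A\subset C\Omega,\qquad
 \omega_{\gr A}\subset(\gr A)\,\Omega .
\]
Then $\Omega$ is a canonical volume form for $A$.
\end{Theorem}
\begin{proof}
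A nonzero element of $\omega_A$ can be written $f\Omega$ with
$f\in C\cap\Frac A$, and we must show that $f\in A$. By Proposition
\ref{leading} and the last hypothesis, $\ini f=\ini a$ for some $a\in A$. Since
$A\Omega\subset\omega^\res_A\subset\omega_A$, the form $(f-a)\Omega$ is again
in $\omega_A$. Either $f=a$ or $\deg(f-a)<\deg f$, and by (ii) we are done by
induction on the degree.
\end{proof}

\section{Degenerations over the dominant chamber}
\label{sec-type}

\subsection*{Algebras of $(B,W)$-type}

\para\label{notation}
Let $H$ be a connected reductive group with maximal torus $T$, Weyl group $W$
and a fixed set of positive roots. Let $\Lambda$ be the cocharacter lattice of
$T$, let $\Lambda^+$ be the semigroup of dominant cocharacters, and let
$\check T=\Spec\CC[\Lambda]$. The stabilizer $W_\lambda$ of
$\lambda\in\Lambda^+$ is generated by simple reflections, and
$W_{\lambda+\mu}=W_\lambda\cap W_\mu$ for $\lambda,\mu\in\Lambda^+$. We write
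$\ft$ for the Lie algebra of $T$ and $R=\CC[\ft]$, and we view characters of
$T$ as linear elements of $R$. Set
\[
 \Delta=\prod_{\alpha>0}\alpha,\qquad
 \delta(\lambda)=\prod_{\alpha>0}\alpha^{\pair\alpha\lambda},\qquad
 \ell(\lambda)=\sum_{\alpha>0}\pair\alpha\lambda .
\]
Thus $\delta\colon\Lambda\to R[\Delta^{-1}]^\times$ and
$\ell\colon\Lambda\to\ZZ$ are homomorphisms. On each $W$-orbit the function
$\ell$ attains its maximum at the dominant element only, and this maximum is
nonnegative.

\para\label{type}
For the rest of this section $B$ is a $\Lambda$-graded affine domain with full
support such that $R\subset B_0$. We assume that $W$ acts on $B$ by algebra
automorphisms which extend its action on $R$ and satisfy
$wB_\lambda=B_{w\lambda}$. We set $C=B[\Delta^{-1}]$, and we take degrees and
leading terms with respect to $\ell$.

\begin{Definition}
A subalgebra $A\subset C^W$ is \emph{of $(B,W)$-type} if the following hold.
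\begin{enumerate}
\item $R^W\subset A$ and $B\subset RA$.
\item $\gr A=\bigoplus_{\lambda\in\Lambda^+}
\delta(\lambda)^{-1}B_\lambda^{W_\lambda}$.
\end{enumerate}
\end{Definition}

By the first condition, every element of $C^W$ is a sum of terms
$\Delta^{-2n}ra$ with $r\in R$ and $a\in A$. Averaging over $W$ we may take
$r\in R^W$, and so
\begin{equation}\label{generic}
 A[\Delta^{-2}]=C^W .
\end{equation}

\begin{Example}
Let $H=\mathrm{PGL}_2$, so that $\Lambda=\ZZ$ and $R=\CC[a]$ with $a$ the
positive root. Let $B=\CC[a,z^{\pm1}]$, with the reflection acting by
$a\mapsto-a$ and $z\mapsto z^{-1}$. The elements $w=a^2$, $x=z+z^{-1}$ and
$y=(z-z^{-1})/a$ generate an algebra $A$ of $(B,W)$-type, with
\[
 A\cong\CC[w,x,y]/(x^2-wy^2-4),\qquad \gr A\cong\CC[w,x,y]/(x^2-wy^2).
\]
Here a smooth surface degenerates to the Whitney umbrella, which is Gorenstein
but not normal.
\end{Example}

\subsection*{The canonical module of the special fiber}

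\para\label{finite}
Let $\Lambda^{++}$ be the set of $\lambda\in\Lambda^+$ with trivial
stabilizer, and set
\[
 B^+=\bigoplus_{\lambda\in\Lambda^+}B_\lambda,\qquad
 D=\bigoplus_{\lambda\in\Lambda^+}B_\lambda^{W_\lambda},\qquad
 B^{++}=\bigoplus_{\lambda\in\Lambda^{++}}B_\lambda .
\]
Then $D$ is a subalgebra of $B^+$, and $B^{++}$ is a nonzero ideal of $B^+$
contained in $D$. If $A$ is of $(B,W)$-type, the automorphism $\tau_\delta$ of
\ref{graded}(a) maps $\gr A$ isomorphically onto $D$.

\begin{Lemma}
The algebras $B^+$ and $D$ are affine domains with the same fraction field as
$B$, and $B^+$ is finite over $D$. If $B$ has rational singularities then so
does $B^+$.
\end{Lemma}
\begin{proof}
By Gordan's lemma $\Lambda^+$ is a normal affine semigroup, so
$\CC[\Lambda^+]$ is an affine domain with rational singularities. The algebra
$B^+$ is isomorphic to the ring of invariants of $B\otimes\CC[\Lambda^+]$ under
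the antidiagonal action of $\check T$. It is therefore finitely generated. The
last statement follows from Boutot's theorem \cite{Bou} that invariants of
reductive groups inherit rational singularities.

If $\lambda\in\Lambda^+$ and $f\in B_\lambda$, then $f$ is a root of the
polynomial $\prod_{w\in W_\lambda}(x-wf)$, whose coefficients lie in $D$. So
$B^+$ is finite over $D$, and $D$ is finitely generated by the Artin-Tate
lemma. Finally, given $\lambda\in\Lambda$ there is $\mu\in\Lambda^{++}$ with
$\lambda+\mu\in\Lambda^{++}$. As $B_\mu\neq0$, every element of $B_\lambda$ is
a quotient of elements of $B^{++}$.
\end{proof}

\para\label{special-fiber}
The next result is the main computation of this section.

\begin{Proposition}
Let $\Omega$ be an invariant canonical volume form for $B$. If
$\Omega\in\omega_D$, then $\omega_D=D\Omega$.
\end{Proposition}
\begin{proof}
By Lemmas \ref{volume} and \ref{finite}, the ring $B^+$ has rational
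singularities. In particular it is normal and
$\omega_{B^+}=\omega_{B^+}^\res$. Every divisor over $B$ is a divisor over
$B^+$, so $\omega_{B^+}\subset\omega_B^\res=B\Omega$. Given a simple root
$\alpha$, let $n_\alpha\colon\Lambda\to\ZZ$ be the surjective homomorphism
which is a positive multiple of $\pair\alpha{-}$. The valuation $v_{n_\alpha}$
is a divisor over $B^+$, so by \ref{graded}(b) we have $v_{n_\alpha}(f)\geq1$
whenever $f\Omega\in\omega_{B^+}$. This proves that
\[
 \omega_{B^+}\subset B^{++}\Omega .
\]

Write $\omega_D=N\Omega$, where $N\subset\Frac B$ is a $D$-module containing
$D$. By \ref{canonical}(b) we have $B^{++}\omega_D\subset\omega_{B^+}$, and
hence $NB^{++}\subset B^{++}$. Since $B^{++}$ is a nonzero ideal of the normal
noetherian domain $B^+$, it follows that
\[
 D\subset N\subset B^+ .
\]

Fix a simple root $\alpha$ with reflection $s$. We write
$B^+=B^\alpha\oplus\fp$, where $B^\alpha$ is the sum of the components with
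$\pair\alpha\lambda=0$ and $\fp$ is the sum of the remaining ones. Then $\fp$
is a prime ideal with quotient $B^\alpha$. The ring $B^\alpha$ contains $B_0$
and its degrees span a lattice of corank one, so $\dim B^\alpha=\dim B-1$. Thus
$\fq=\fp\cap D$ is a prime of height one of $D$. Set
\[
 D^\alpha=(B^\alpha)^s\oplus\fp .
\]
This is a ring between $D$ and $B^+$. Since stabilizers of dominant elements
are generated by simple reflections, $D$ is the intersection of $B^+$ and the
rings $D^\alpha$. So it is enough to prove that $N\subset D^\alpha$.

Choose $\mu\in\Lambda^+$ with $W_\mu=\{1,s\}$ and a nonzero $g_0\in B_\mu$,
and set $g=g_0\,s(g_0)$. Then $g\in D\setminus\fq$. The stabilizer of
$\lambda+2\mu$ is contained in $\{1,s\}$ for all $\lambda\in\Lambda^+$, which
gives $gD^\alpha\subset D$. Hence $D_\fq=(D^\alpha)_\fq$, and the residue field
of this local ring is $\Frac((B^\alpha)^s)$. The quotient $B^+/D^\alpha$ is
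isomorphic to the module of $s$-antiinvariant elements of $B^\alpha$. This
module contains $\alpha$, so it is torsion-free of rank one over
$(B^\alpha)^s$. It follows that $(B^+)_\fq/D_\fq$ is a simple $D_\fq$-module,
and that $D_\fq\cap B^+=D^\alpha$.

Therefore $N_\fq$ equals either $D_\fq$ or $(B^+)_\fq$. In the second case
$(\omega_D)_\fq$ would be stable under multiplication by a ring strictly
larger than $D_\fq$, which contradicts \ref{canonical}(c). So
$N\subset D_\fq\cap B^+=D^\alpha$.
\end{proof}

\begin{Example}
In the example of \ref{type} we have $B^+=\CC[a,z]$ and
$D=\CC[a^2]+zB^+$, so $\Spec D$ is obtained from a plane by gluing $(a,0)$ to
$(-a,0)$. The form $\Omega=da\wedge\dlog z$ has a simple pole along $z=0$. It
is nevertheless a regular form on $D$, because its residues on the two
branches are opposite.
\end{Example}

\para\label{type-theorem}
We now put together the results of the two sections.

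\begin{Theorem}
Let $A$ be an algebra of $(B,W)$-type, and suppose that $B$ has a canonical
volume form $\Omega$ which is invariant under $\check T$ and $W$. Then $A$ is
an affine domain of the same dimension as $B$, and $\Omega$ is a canonical
volume form for $A$.
\end{Theorem}
\begin{proof}
We first check the assumptions of \ref{leading}. By \eqref{generic} we have
$\Frac A=(\Frac C)^W$, so (i) holds. The set of $\lambda$ which occur in an
element of $C^W$ is $W$-stable, which gives (ii). Assumption (iii) follows
from Lemma \ref{finite} and the isomorphism $\tau_\delta\colon\gr A\to D$.
Thus $A$ is an affine domain, and it remains to verify the three hypotheses of
Theorem \ref{transfer}.

Let $v$ be a divisor over $A$ and let $v'$ be an extension of $v$ to
$\Frac B$. Since $R$ is integral over $R^W\subset A$, the valuation $v'$ is
nonnegative on $RA$, and hence on $B$. So $\ord_{v'}\Omega\geq0$, and
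\eqref{ramification} shows that the integer $\ord_v\Omega+1$ is positive. Thus
$\Omega\in\omega_A^\res$.

The group $W$ acts freely on $\Spec C$, because it acts freely on the
complement of the root hyperplanes in $\ft$. By \eqref{generic} the map
$\Spec C\to\Spec A$ is \'etale, and so $\omega_A\subset\omega_C=C\Omega$.

Finally, since $\Omega\in\omega_A$, Proposition \ref{leading} with $f=1$ gives
$\Omega\in\omega_{\gr A}$. As $\tau_\delta$ preserves $\Omega$, we have
$\Omega\in\omega_D$. By Proposition \ref{special-fiber} we get
$\omega_D=D\Omega$, and therefore $\omega_{\gr A}=(\gr A)\,\Omega$.
\end{proof}

\section{Degeneration of relative Langlands duals}
\label{sec-duals}
We recall the definition of the duals in order to fix notation. We then
compute the algebra $B$ attached to a maximal torus, and show that Theorem
\ref{type-theorem} applies to it.

\subsection*{Ring objects and relative duals}

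\para\label{ring-objects}
Set $\cK=\CC((t))$ and $\cO=\CC[[t]]$. For a reductive group $H$ we write
$\Gr_H=H(\cK)/H(\cO)$, and we work in the ind-completion of the
$H(\cO)$-equivariant constructible derived category of $\Gr_H$, with complex
coefficients. The cohomology of an object is the direct limit of its
cohomology with supports in closed invariant subvarieties of finite dimension.
A \emph{ring object} is an object $\cA$ with a unital associative product
$\cA\star\cA\to\cA$, where $\star$ denotes convolution. Its equivariant
cohomology is an algebra. Ring objects are stable under $\otimes^!$ and under
$!$-pullback along maps induced by group homomorphisms, see \cite[\S2]{BFN3}
and \cite[\S3.2]{Nak}. We need two of them.
\begin{enumerate}
\item Given a finite dimensional representation $V$ of $H$, consider the space
of pairs $(hH(\cO),v)\in\Gr_H\times V(\cO)$ such that $h^{-1}v\in V(\cO)$. The
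direct image on $\Gr_H$ of its renormalized dualizing complex is a ring object
$\cA_{H,V}$. Its cohomology is the coordinate ring of the Coulomb branch of
$(H,V)$.

\item For a connected reductive group $G$, the \emph{regular sheaf}
$\cA_G^\reg$ is the ring object on $\Gr_G$ which corresponds to
$\CC[\check G]$ under the geometric Satake equivalence. It carries an action
of $\check G$.
\end{enumerate}
Both are equivariant for loop rotation. Taking this action into account
deforms the cohomology rings below into associative algebras over
$\CC[\hbar]$, and the commutator divided by $\hbar$ defines their Poisson
brackets.

\para\label{dual}
Let $\phi\colon H\to G$ be a homomorphism of reductive groups with $G$
connected, and let $V$ be a finite dimensional representation of $H$. We also
write $\phi$ for the induced maps on Grassmannians, Lie algebras and
cocharacters. Set
\[
 \cA=\cA_{H,V}\otimes^!\phi^!\cA^\reg_G,\qquad
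 A(\phi,V)=H^*_{H(\cO)}(\Gr_H,\cA).
\]

For a smooth affine $G$-variety $X$, the dual of $T^*X$ is by definition the
spectrum of $H^*_{G(\cO)}(\Gr_G,\cA_{G,X}\otimes^!\cA_G^\reg)$, where
$\cA_{G,X}$ is defined as in \ref{ring-objects} with $X$ in place of a
representation \cite[\S3.4]{Nak}. Suppose that $\phi$ is the inclusion of a
subgroup and that $X=G\times^HV$. Then
$X(\cO)=G(\cO)\times^{H(\cO)}V(\cO)$, and the space of pairs for $(G,X)$ is
induced from the one for $(H,V)$. So $\cA_{G,X}$ is the direct image of
$\cA_{H,V}$, compare \cite[\S4.2]{Nak}, and by base change the coordinate ring
of the dual is $A(\phi,V)$. From now on we work with $A(\phi,V)$ for arbitrary
$\phi$.

Until paragraph \ref{main} we assume that $H$ is connected and use the
notation of \ref{notation}. Each $\lambda\in\Lambda$ gives a $T$-fixed point
$t^\lambda\in\Gr_H$, whose inclusion we denote by $i_\lambda$. Together these
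points form $\Gr_T$. The $!$-restriction of $\cA$ to $\Gr_T$ is a ring object,
so
\[
 B=\bigoplus_{\lambda\in\Lambda}B_\lambda,\qquad
 B_\lambda=H_T^*(i_\lambda^!\cA),
\]
is a $\Lambda$-graded $R$-algebra. The normalizer of $T$ acts on the ring
object, compatibly with loop rotation. Hence $W$ acts on $B$ and on its
deformation by algebra automorphisms, with $wB_\lambda=B_{w\lambda}$.

\subsection*{The abelian case}

\para\label{GR}
Fix a maximal torus $T_G\subset G$ containing $\phi(T)$, and let $\ft_G$,
$R_G$, $\Lambda_G$, $W_G$ and $\check T_G$ be the objects attached to it as in
\ref{notation}. We identify $\gd=\operatorname{Lie}\check G$ with its dual by
an invariant form. Let $\gt$ be the Grothendieck-Springer variety, which
consists of pairs formed by a Borel subalgebra of $\gd$ and an element in it.
It comes with a proper map to $\gd$ and a smooth map to $\ft_G$. The open
subset lying over the regular elements of $\gd$ is
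\[
 \gt^\circ=\gd_\reg\times_{\ft_G/W_G}\ft_G,
\]
and its complement has codimension at least two.

Let $\check U\subset\check G$ be a maximal unipotent subgroup. The symplectic
variety $T^*(\check G/\check U)$ is a $\check T_G$-torsor over $\gt$, and the
map to $\ft_G$ is its moment map. Its ring of functions is
\[
 M=\bigoplus_{\mu\in\Lambda_G}M_\mu,\qquad M_\mu=H^0(\gt,\cL_\mu),
\]
where the line bundles $\cL_\mu$ are pulled back from the flag variety. We
choose positive roots so that $\cL_\mu$ is globally generated for dominant
$\mu$. We will use the following results.
\begin{enumerate}[label=(\alph*)]
\item There is an isomorphism of graded Poisson $R_G$-algebras
$\bigoplus_\mu H^*_{T_G}(i_\mu^!\cA_G^\reg)\cong M$. It is the classical limit
of an isomorphism with the algebra of asymptotic differential operators on
$\check G/\check U$ \cite[\S2]{GR}. By parity vanishing for spherical perverse
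sheaves, $M_\mu$ is free over $R_G$, and it lies in cohomological degrees of a
single parity which depends only on the component of $\Gr_G$ containing
$t^\mu$.

\item The algebra $M$ is finitely generated \cite[Lemma 3.6.2]{GR}.

\item The action of $W_G$ on $\gt^\circ$ lifts to the torsor, and it permutes
the restrictions of the $\cL_\mu$ according to its action on $\Lambda_G$
\cite[\S5.5]{GR}. In particular $M_\mu\neq0$ for all $\mu$.

\item If $\mu$ is dominant, then $H^i(\gt,\cL_\mu)=0$ for $i>0$. Broer
\cite{Br} proves this for the fiber over $0\in\ft_G$, and the case of $\gt$
follows by filtering by powers of the ideal of that fiber.
\end{enumerate}

\para\label{base-change}
Given a linear map $\psi\colon\ft\to\ft_G$, set
$Y_\psi=\gt\times_{\ft_G}\ft$ and $Y_\psi^\circ=\gt^\circ\times_{\ft_G}\ft$.
The variety $Y_\psi$ is smooth and irreducible, and it is proper over
$\gd\times\ft$. The image of $\psi$ may lie inside root hyperplanes, in which
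case the complement of $Y_\psi^\circ$ contains divisors. The following lemma
shows that this is harmless for the line bundles we need. We view $\Lambda_G$
as a subset of $\ft_G$.

\begin{Lemma}
If $\mu\in\Lambda_G\cap\psi(\ft)$, then the natural maps
\[
 M_\mu\otimes_{R_G}R\longrightarrow H^0(Y_\psi,\cL_\mu)
 \longrightarrow H^0(Y_\psi^\circ,\cL_\mu)
\]
are isomorphisms.
\end{Lemma}
\begin{proof}
The second map is injective, so it is enough to show that the composite is
bijective. Since $M_\mu=H^0(\gt^\circ,\cL_\mu)$, by \ref{GR}(c) this statement
does not change if we replace $(\mu,\psi)$ with $(w\mu,w\psi)$ for
$w\in W_G$. We may thus assume that $\mu$ is dominant. Then the first map is an
isomorphism by base change, because $\gt$ and $M_\mu$ are flat over $R_G$ and
the higher cohomology of $\cL_\mu$ vanishes.

Let $P\subset\check G$ be the parabolic subgroup attached to $\mu$. Let $\fp$
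be its Lie algebra, $\fl$ the Levi subalgebra of $\fp$, and $\fc$ the adjoint
quotient of $\fl$. Consider
\[
 Y'=\check G\times^P(\fp\times_{\fc}\ft).
\]
By Kostant \cite{Ko}, the map $\fl\to\fc$ is flat with irreducible normal
fibers, and in each fiber the nonregular elements have codimension at least
two. So $Y'$ is normal, and it is flat over $\ft$ with irreducible fibers. The
natural map $Y_\psi\to Y'$ identifies $Y_\psi^\circ$ with the open subset of
$Y'$ lying over $\gd_\reg$, and $\cL_\mu$ is pulled back from $Y'$. It suffices
to prove that the complement $Z$ of this open subset has codimension at least
two in $Y'$. A section on $Y_\psi^\circ$ will then extend to $Y'$, and so to
$Y_\psi$.

Every fiber of $Y'\to\ft$ meets $Y_\psi^\circ$, so $Z$ has codimension at least
one in every fiber. Now let $x\in\ft$ be general. A root which vanishes on
$\psi(x)$ vanishes on $\psi(\ft)$, hence on $\mu$, and so it is a root of
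$\fl$. It follows that an element of $\fp$ lying over $x$ is conjugate under
$P$ to its component in $\fl$, and that it is regular in $\gd$ if and only if
this component is regular in $\fl$. Thus $Z$ has codimension at least two in
the general fiber, and therefore in $Y'$.
\end{proof}

\para\label{B-description}
We now compute $B$. Let $\widehat B$ be the algebra $B$ in the case $V=0$.
Since $M_\mu$ is free over $R_G$, restricting the equivariance from $T_G$ to
$T$ gives
\[
 \widehat B_\lambda=M_{\phi(\lambda)}\otimes_{R_G}R .
\]
Set $Y=Y_\phi$, and let $\cT\to Y$ be the $\check T$-torsor defined by the
sheaf of algebras $\bigoplus_{\lambda\in\Lambda}\cL_{\phi(\lambda)}$. By Lemma
\ref{base-change} we have $\widehat B=\CC[\cT]$. The variety $Y$ is birational
to its image in $\gd\times\ft$ and each $\widehat B_\lambda$ is nonzero, so
$\Frac\widehat B$ is the function field of $\cT$.

The variety $\cT$ is the Hamiltonian reduction of
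$T^*(\check G/\check U)\times T^*\check T$ by the free action of $\check T_G$.
It is therefore smooth and symplectic, of dimension
\[
 \dim\cT=\dim G-\rk G+2\rk H .
\]
Its Poisson bracket coincides with that of $\widehat B$. Indeed, for both
brackets the images of the $M_{\phi(\lambda)}$ have the same brackets as in
$M$, the subalgebra $R$ is Poisson commutative, and the bracket with
$x\in\ft^*$ acts on $\widehat B_\lambda$ as multiplication by $\pair x\lambda$,
up to a global sign. These elements generate $\widehat B$. We denote by
$\Omega$ the Liouville form of $\cT$. It is $\check T$-invariant and vanishes
nowhere on $\cT$.

Now let $V$ be arbitrary. Let $\chi_1,\dots,\chi_m\in R$ be its nonzero
weights, listed with multiplicity, and set
\[
 p_\lambda=\prod_{j=1}^m\chi_j^{\max(0,\pair{\chi_j}\lambda)} .
\]
The $!$-restriction of $\cA_{H,V}$ to $\Gr_T$ is $\cA_{T,V}$. The cohomology of
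the latter is the abelian Coulomb branch algebra. It is finitely generated, it
is concentrated in even degrees, and it embeds in $R[\Lambda]$ as the
subalgebra $E=\bigoplus_\lambda Rp_\lambda z^\lambda$. This embedding is the
reduction modulo $\hbar$ of a morphism of the deformed algebras. For all this
see \cite[\S\S4, 5]{BFN2}; the opposite sign convention for $p_\lambda$ amounts
to replacing $V$ with $V^*$. Since all costalks involved are free over $R$, the
K\"unneth formula identifies $B$ with the Poisson subalgebra
\[
 B=\bigoplus_{\lambda\in\Lambda}p_\lambda\widehat B_\lambda\subset\widehat B .
\]
In particular $B$ is a commutative domain with full support,
$B_0=\CC[Y]\supset R$ and $\Frac B=\Frac\widehat B$. Moreover $B$ is a quotient
of $\bigoplus_\lambda M_{\phi(\lambda)}\otimes_\CC E_\lambda$. This is the ring
of invariants of $M\otimes_\CC E$ under $\check T_G$, so $B$ is finitely
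generated. Finally, $W$ acts on $B$ by Poisson automorphisms, so it preserves
$\Omega$.

\para\label{abelian}
We can now settle the abelian case.

\begin{Proposition}
The form $\Omega$ is a canonical volume form for $B$.
\end{Proposition}
\begin{proof}
We first show that $\omega_B=B\Omega$. For each subset
$S\subset\{1,\dots,m\}$ consider the homomorphism
$c_S(\lambda)=\prod_{j\in S}\chi_j^{\pair{\chi_j}\lambda}$, and let $\tau_S$ be
the automorphism of $\Frac B$ attached to it in \ref{graded}(a). Given
$\lambda$, the quotient $p_\lambda/c_S(\lambda)$ lies in $R$ for every $S$, and
it equals $1$ for $S=\{j\mid\pair{\chi_j}\lambda>0\}$. Therefore
\[
 B=\bigcap_S\tau_S(\widehat B).
\]
The ring $\widehat B=\CC[\cT]$ is the intersection of the valuation rings of
the prime divisors of $\cT$. So $B$ is the intersection of the translates of
these valuation rings by the $\tau_S$, and every nonzero element of $B$ is a
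unit in all but finitely many of them. It follows that $B$ is normal, and that
the localization of $B$ at any prime of height one belongs to this family
\cite[Theorem 12.3]{Ma}. The form $\Omega$ has order zero along every member of
the family, because it vanishes nowhere on $\cT$ and is preserved by $\tau_S$.
Hence $\omega_B=B\Omega$.

Now let $v$ be a divisor over $B$. It is nonnegative on $B_0=\CC[Y]$, and $Y$
is proper over an affine variety, so $v$ has a center $y\in Y$. Choose \'etale
coordinates $x_1,\dots,x_n$ on a neighborhood of $y$ over which $\cT$ is
trivial, and let $z_1,\dots,z_r$ be coordinates on the fiber $\check T$. Up to
a unit of the local ring of $Y$ at $y$,
\[
 \Omega=dx_1\wedge\dots\wedge dx_n\wedge
 \dlog z_1\wedge\dots\wedge\dlog z_r .
\]
Let $\cO_v$ be the valuation ring of $v$, with residue field $\kappa$. Let $L$
be the free $\cO_v$-module of $1$-forms with a logarithmic pole along $v$.
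There is an exact sequence
\[
 0\longrightarrow\Omega^1_{\kappa/\CC}\longrightarrow L\otimes\kappa
 \longrightarrow\kappa\longrightarrow0 .
\]
For $g\in\cO_v$ the class of $dg$ is the differential of the image of $g$ in
$\kappa$, and for any nonzero $z$ the class of $\dlog z$ maps to $v(z)$. All
the factors of $\Omega$ lie in $L$. So $\ord_v\Omega\geq-1$, with equality only
if these factors are a basis of $L$.

Suppose that equality holds. Then the images of $x_1,\dots,x_n$ in $\kappa$
have linearly independent differentials, so they are algebraically
independent. This means that $y$ is the generic point of $Y$, that is, $v$ is
trivial on $\CC(Y)$. Moreover $v(z_i)\neq0$ for some $i$. Since $B$ has full
support, it contains elements $g_+z_i$ and $g_-z_i^{-1}$ with
$g_\pm\in\CC(Y)^\times$. One of them has negative valuation, a contradiction.
Thus $\ord_v\Omega\geq0$.
\end{proof}

\subsection*{The general case}

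\para\label{is-type}
The next proposition adapts the arguments of \cite[\S\S5, 6]{BFN2} to the ring
object $\cA$. We write $A=A(\phi,V)$.

\begin{Proposition}
There is an embedding of Poisson algebras $A\hookrightarrow B[\Delta^{-1}]^W$
whose image is of $(B,W)$-type.
\end{Proposition}
\begin{proof}
For $\lambda\in\Lambda^+$ let $\Gr^\lambda$ be the $H(\cO)$-orbit of
$t^\lambda$, which has dimension $\ell(\lambda)$. The stabilizer of $t^\lambda$
is connected, and its reductive quotient has maximal torus $T$ and Weyl group
$W_\lambda$. So the equivariant cohomology of the $!$-restriction of $\cA$ to
$\Gr^\lambda$ is $B_\lambda^{W_\lambda}$, up to an even shift. By \ref{GR}(a)
and \ref{B-description}, this space lies in degrees of a single parity, which
depends only on the component of $\Gr_H$ containing $t^\lambda$.

Let $A_{\leq n}$ be the equivariant cohomology of $\cA$ with supports in the
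union of the orbits of dimension at most $n$. By parity the long exact
sequences for these closed subsets break into short ones. Hence the
$A_{\leq n}$ form an exhaustive filtration of $A$, with
\begin{equation}\label{orbits}
 A_{\leq n}/A_{\leq n-1}\cong
 \bigoplus_{\lambda\in\Lambda^+,\ \ell(\lambda)=n}B_\lambda^{W_\lambda}.
\end{equation}
In particular $A$ is torsion-free over $R^W$. The same argument with loop
rotation shows that the deformed algebra is flat over $\CC[\hbar]$ and reduces
to $A$ modulo $\hbar$.

We have $H^*_T(\Gr_H,\cA)=R\otimes_{R^W}A$. The direct images $i_{\lambda*}$
define an $R$-linear and $W$-equivariant map $B\to R\otimes_{R^W}A$. The space
$\Gr_H$ is paved by Schubert cells, and the weights of $T$ on these cells are
roots. By the localization theorem, our map becomes an isomorphism after
inverting $\Delta$. Since $\Delta$ acts injectively on both sides, we obtain
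inclusions
\[
 B\subset R\otimes_{R^W}A\subset B[\Delta^{-1}],
\]
and $A$ lies in the $W$-invariants. Explicitly, $a\in A$ is sent to
$\sum a_\lambda$, where $a=\sum i_{\lambda*}(a_\lambda)$.

Let us check that this map is multiplicative. The product $a\cdot a'$ is
obtained by forming the twisted external product of $a$ and $a'$ on the
convolution variety, pushing it forward to $\Gr_H$, and applying
$\cA\star\cA\to\cA$. This makes sense for any $T$-equivariant class $a$. It is
$R$-linear in $a$, and it commutes with direct images in the first variable.
If $a=i_{\lambda*}(b)$, then the twisted product is the direct image of
$b\otimes a'$ from the fiber over $t^\lambda$, which is the translate of
$\Gr_H$ by $t^\lambda$. Expanding $a'$ we get
\[
 i_{\lambda*}(b)\cdot a'=\sum_\mu i_{(\lambda+\mu)*}(b\,a'_\mu),
\]
since the product $B_\lambda\otimes B_\mu\to B_{\lambda+\mu}$ is by definition
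induced by the inclusion of the point $(t^\lambda,t^\mu)$ in the convolution
variety. Summing over $\lambda$ gives multiplicativity. The same computation
applies with loop rotation, once all $\alpha+j\hbar$ with $\alpha$ a root and
$j\in\ZZ$ are inverted. So the embedding preserves Poisson brackets. It also
preserves units, and the first condition of Definition \ref{type} follows.

It remains to compute leading terms. If $a\in A_{\leq n}$ and $a_\mu\neq0$,
then $t^\mu$ lies in an orbit of dimension at most $n$. So $\ell(\mu)\leq n$,
with equality only if $\mu$ is dominant. Let $\lambda\in\Lambda^+$ with
$\ell(\lambda)=n$. The orbit $\Gr^\lambda$ is smooth and open in the union of
the orbits of dimension at most $n$, and the $T$-equivariant Euler class of its
tangent space at $t^\lambda$ is $\pm\delta(\lambda)$. By the self-intersection
formula, the component of $a$ in $B_\lambda^{W_\lambda}$ under \eqref{orbits}
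is $\pm\delta(\lambda)a_\lambda$. Thus $A_{\leq n}=F_nA$, and the leading terms
of degree $n$ span $\bigoplus\delta(\lambda)^{-1}B_\lambda^{W_\lambda}$, with
$\lambda$ as in \eqref{orbits}. This is the second condition.
\end{proof}

\para\label{main}
We drop the assumption that $H$ is connected and prove the main result.

\begin{Theorem}
Let $\phi\colon H\to G$ be a homomorphism of complex reductive groups with $G$
connected, and let $V$ be a finite dimensional representation of $H$. Then
$A(\phi,V)$ is a finitely generated normal Gorenstein domain of dimension
$\dim G-\rk G+2\rk H$. Its Poisson bracket is nondegenerate on the smooth locus
of $\Spec A(\phi,V)$, and this variety has symplectic singularities.
\end{Theorem}
\begin{proof}
Suppose first that $H$ is connected. By \ref{B-description} and Proposition
\ref{abelian}, the algebra $B$ is an affine domain of the stated dimension, and
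its Liouville form $\Omega$ is a canonical volume form invariant under
$\check T$ and $W$. By Proposition \ref{is-type} and Theorem
\ref{type-theorem}, the algebra $A(\phi,V)$ is an affine domain of the same
dimension and $\Omega$ is a canonical volume form for it. Since $A(\phi,V)$ is
a Poisson subalgebra of $B[\Delta^{-1}]$, its Liouville form is $\Omega$. The
result follows from Lemma \ref{volume}.

In general, let $H^0$ be the identity component of $H$. Then
$\Gr_H=\Gr_{H^0}$, and $A(\phi,V)$ is the ring of invariants of
$A(\phi|_{H^0},V)$ under the finite group $H/H^0$, which acts by Poisson
automorphisms. The quotient of a variety with symplectic singularities by a
finite group preserving the symplectic form has symplectic singularities, and
such singularities are Gorenstein \cite[Propositions 2.4 and 1.3]{Bea}.
\end{proof}

\begin{Corollary}
Let $G$ be a connected reductive group. Let $X$ be a representation of $G$, or
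a smooth affine $G$-variety with $\CC[X]^G=\CC$, for instance a smooth affine
spherical variety. Then the relative Langlands dual of $T^*X$ is an irreducible
affine variety with symplectic singularities. In particular it is normal and
Gorenstein, it has rational singularities, and it has finitely many symplectic
leaves.
\end{Corollary}
\begin{proof}
In the first case take $H=G$. In the second case Luna's slice theorem \cite{Lu}
gives $X\cong G\times^HV$, with $H$ the stabilizer of a point in the unique
closed orbit. Now apply the theorem and \ref{dual}. The statement on leaves is
Kaledin's theorem for symplectic singularities \cite{Ka}.
\end{proof}

\begin{Example}
Let $G=\mathrm{PGL}_2$ with maximal torus $T$. For $X=G/T$ we have $A=B=M$, and
the dual is the affine closure of $T^*(\mathrm{SL}_2/\check U)$, which is
$\CC^2\oplus\CC^2$. For the spherical variety $X=G/N_G(T)$ we must divide by an
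involution which commutes with $\mathrm{SL}_2$ and exchanges the two summands.
The dual is $\CC^2\times(\CC^2/\{\pm1\})$. So the conclusion of the corollary
cannot be improved to smoothness, even for spherical varieties.
\end{Example}

\begin{Remark}
The conjectures of \cite{BZSV} predict more than the corollary for the
spherical varieties to which they apply: the dual should be a specific smooth
variety. We do not prove this. Nor do we treat the Whittaker twists considered
there, or Hamiltonian spaces which are not cotangent bundles.
\end{Remark}

\end{document}
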